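\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Deterministic Single-Nomination Impartial Selection\\ with a Polylogarithmic Additive Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the single-nomination model of Holzman and Moulin (Econometrica, 2013), each of $n$ individuals nominates another, and one individual must be selected. A mechanism is impartial if nobody can affect their own selection through their nomination, and $\alpha$-additive if the selected individual never has more than $\alpha$ fewer nominations than anyone else. The best guarantee published for a deterministic impartial mechanism is $O(\sqrt{n})$, the best lower bound is $3$, and it has been open whether a loss polynomial in $n$ is unavoidable. We show that it is not: there is a deterministic impartial mechanism that always selects exactly one individual and is $O(\log^9 n)$-additive, even if abstentions are allowed. In particular, as soon as someone receives $\omega(\log^9 n)$ nominations, a $1-o(1)$ fraction of the maximum can be guaranteed without randomization. The mechanism is built from a sequence of candidate sets with increasing thresholds, none of which depends on the nominations of its own members, and from a rule that hands the selection over from one set to the next.
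\end{abstract}

\section{Introduction}

In 1179 the Third Lateran Council required a majority of two thirds of the cardinals for the election of a pope. When nobody may vote for themselves, a rule of this kind has an attractive feature: whether a candidate reaches the threshold depends only on the ballots of the others, so no candidate has a selfish reason to misreport an opinion. The drawback is that there may be no winner. Committees that elect a chair and societies that award a prize usually need a winner in every case, and turn to the member with the most votes. A contender can then sometimes win by withholding a vote from a rival.

\citet{holzman2013impartial} and \citet{alon2011sum} asked how much must be given up to remove this incentive. They represented nominations by a directed graph and studied \emph{impartial} mechanisms, under which the outgoing edges of a vertex have no bearing on whether that vertex is selected. For the single-nomination model, \citeauthor{holzman2013impartial} proved that a deterministic impartial mechanism cannot both avoid all vertices of indegree $0$ and select every vertex of indegree $n-1$. This rules out a constant ratio between the selected and the maximum indegree. Much of the subsequent work has therefore used lotteries. The most recent bounds are due to \citet{cembrano2023single}, who place the best ratio achievable in expectation between $2105/3147$ and $76/105$.

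A group may well be unwilling to leave an office or a prize to chance, however, and the impossibility result does not say that it has to. It is consistent with a deterministic rule whose winner is always within a few votes of the maximum. \citet{caragiannis2022additive} initiated the study of such additive guarantees and obtained $O(\sqrt n)$ in expectation. \citet{cembrano2022deletion} matched this bound deterministically, while the best lower bound remains $3$. The basic question is thus whether deterministic impartial selection has a small cost or one that grows polynomially with the size of the group.

\subsection{Our Contribution}

We give a deterministic impartial mechanism that is $O(\log^9 n)$-additive on all graphs with $n$ vertices and outdegrees at most one. This contrasts with the model of arbitrary outdegrees, where no deterministic impartial mechanism improves on the trivial guarantee of $n-1$~\citep{cembrano2022deletion}.

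The natural way to achieve impartiality is to ignore the nominations of strong candidates. Ignoring one nomination can change who counts as a strong candidate, which changes the nominations to be ignored, and such a chain of changes may return to where it started. \citet{cembrano2022deletion} limit these chains by counting the edges they use, and this leads to $\sqrt n$. We limit them by a potential function. Each vertex receives a \emph{rating} that depends on the tree of vertices leading to it, and is eligible if its rating is infinite. A nomination can change the eligibility of another vertex only if the rating of that vertex exceeds the rating of the nominator by a constant. Chains of changes are therefore short and cannot close up. We construct such ratings in $O(\log n)$ layers, in such a way that the errors of the layers add rather than multiply.

This gives a candidate set for a fixed indegree threshold. The second difficulty is to raise the threshold, because the selected vertex must not be able to influence the threshold in use. We pick a default vertex among those whose eligibility is robust against the removal of vertices with high indegree. Whether a vertex is robust enough may itself depend on a single nomination, so we add all borderline vertices to the candidate set for the next threshold. Either the default is then stable, or the next set is ready to take over. A doubling argument shows that no vertex is carried along in this way for more than $O(\log n)$ thresholds.

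We have not optimized the exponent, and our bound is smaller than the earlier one only for very large $n$. The mechanism is explicit, but we make no claim about its running time. Whether a constant guarantee is possible remains open. We explain at the end of Section~\ref{sec:raising} why ratings cannot avoid a logarithmic slack.

\subsection{Related Work}

The notion of impartiality goes back to work of \citet{declippel2008} on dividing a good. Among deterministic selection mechanisms for single nominations, the majority with default rule of \citet{holzman2013impartial} and the supermajority rules characterized by \citet{mackenzie2020} have additive guarantees linear in $n$. Closest to our work is the twin threshold mechanism of \citet{cembrano2022deletion}, which is $\sqrt{7.25n}$-additive for outdegrees at most one. Unlike ours, it extends to larger outdegrees.

Among randomized mechanisms, the permutation mechanism of \citet{fischer2015optimal} attains the optimal ratio of $1/2$ for arbitrary outdegrees, and a ratio of $2/3$ for single nominations~\citep{cembrano2023single}. \citet{bousquet2014near} obtained a ratio tending to $1$ as the maximum indegree grows. Other ways around the impossibility results are to select more than one vertex~\citep{tamura2014impartial,bjelde2017impartial,cembrano2022correspondences,cembrano2023weights} or to use prior information or predictions~\citep{caragiannis2023prior,cembrano2025predictions}.

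Several of our ingredients have precedents. Deleting the outgoing edges of vertices above a threshold is the basis of the twin threshold mechanism. A default vertex whose nomination is ignored was used by \citeauthor{holzman2013impartial}, and the permutation mechanism treats its current candidate in the same way. Sets that do not depend on the nominations of their own members appear in the strong sample mechanisms of \citet{caragiannis2022additive}. Our layers are indexed by the Horton--Strahler number of a tree~\citep{strahler1957}. Smoothing a function by minimizing its value plus a cost is the device behind the extension theorem of \citet{mcshane1934}, and testing the distance to an unstable input is familiar from differential privacy~\citep{dwork2009}. Our proofs do not rely on any of these results.

\section{Preliminaries}

Fix $n\geq 2$ and $V=\{1,\dots,n\}$. Let $\calG_n$ be the set of loopless directed graphs on $V$ in which every outdegree is at most one. This includes the graphs in which everyone casts exactly one nomination. We write $\delta^-(v,G)$ for the indegree of $v$ in $G$ and $\Delta(G)$ for the maximum indegree. Removing the outgoing edge of a vertex $v$, or of all vertices in a set $S$, gives the graph $G_{-v}$ or $G_{-S}$. The \emph{path from $v$} starts at $v$ and follows outgoing edges for as long as this is possible without repeating a vertex.

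A \emph{deterministic mechanism} is a function $f:\calG_n\to V$. It is \emph{impartial} if $f(G)=v$ and $G'_{-v}=G_{-v}$ imply $f(G')=v$. It is \emph{$\alpha$-additive} if $\delta^-(f(G),G)\geq\Delta(G)-\alpha$ for all $G\in\calG_n$.

A \emph{tree} is a rooted tree with at most $n$ vertices and edges directed toward the root, so that the children of a vertex are its in-neighbors. We write $d_T(z)$ for the number of children of $z$ in $T$, and $T_y$ for the \emph{subtree} formed by $y$ and all its descendants. If $y$ is not the root, $T_y$ is a \emph{proper} subtree and $T-y$ is the tree obtained by deleting all of $T_y$. Vertices may carry labels, which are inherited by $T_y$ and $T-y$. Functions on trees take the same value on isomorphic trees.

For $G\in\calG_n$ and $v\in V$, let $T(v,G)$ be the tree with root $v$ formed by the vertices that can reach $v$ in $G_{-v}$. It does not depend on the outgoing edge of $v$. Let $y\neq v$. If $y\notin T(v,G)$, then $T(v,G_{-y})=T(v,G)$. If $y\in T(v,G)$, then the trees $A=T(v,G_{-y})$ and $B=T(y,G_{-v})$ satisfy
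\begin{equation}\label{eq:views}
\begin{gathered}
T(v,G)_y=B \quad\text{and}\quad T(v,G)-y=A,\qquad\text{and}\\
\text{either}\quad T(y,G)=B \qquad\text{or}\qquad T(y,G)_v=A \ \text{ and }\ T(y,G)-v=B.
\end{gathered}
\end{equation}
The last case is the one where $v$ and $y$ lie on a common cycle.

We write $t^+=\max\{t,0\}$ and use the parameters
\begin{gather*}
L=\lfloor\log_2 n\rfloor+2,\qquad r=L(2L+3),\qquad M=2r+4,\qquad \sigma=2M,\\
\gamma=\frac{1}{160L^2},\qquad q=\frac{M}{\gamma}+1,\qquad c=(2L+1)q,\qquad \varepsilon=\frac{1}{200cM}.
\end{gather*}
Let $\rho$ be the least integer with $(1+\varepsilon)^\rho\geq nM+1$, and let $\theta_j=3j\rho$ for $j\in\ZZ$. Then $2^{L-1}>n$, $c\geq 2\sigma$, and $\rho\geq 1/\varepsilon>2\sigma+2$. Moreover $M=O(L^2)$, $c=O(L^5)$, and $\rho=O(\log(nM)/\varepsilon)=O(L^8)$.

\section{A Polylogarithmic Guarantee}
\label{sec:mechanism}

In this section we define the \emph{handover mechanism} and establish its guarantee.

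\begin{theorem}\label{thm:main}
For every $n\geq 2$ there is a deterministic impartial mechanism on $\calG_n$ that is $\alpha$-additive for $\alpha=(6L+4)\rho=O(\log^9 n)$.
\end{theorem}

Dividing by the maximum indegree gives a multiplicative guarantee.

\begin{corollary}
There is a deterministic impartial mechanism that, on every $G\in\calG_n$ with $\Delta(G)>0$, selects a vertex whose indegree is at least a $1-O(\log^9 n)/\Delta(G)$ fraction of $\Delta(G)$.
\end{corollary}

The mechanism has stages $j=0,1,2,\dots$. Stage $j$ has a set $K_j(G)$ of eligible vertices for the threshold $\theta_j$, and a number $w_j(v,G)$ that measures how robustly $v$ is eligible. The next lemma collects all we need to know about them. We prove it in Sections~\ref{sec:ratings} and~\ref{sec:raising}.

\begin{lemma}\label{lem:stages}
There are sets $K_j(G)\subseteq V$ and numbers $w_j(v,G)\in[1,2]$, for $j\geq 0$, $G\in\calG_n$, and $v\in V$, with $K_0(G)=V$ and the following properties. Here $X_j(G)=\{v\in V:w_j(v,G)\geq 1.5\}$.
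\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $y\in K_j(G)$ and $G'_{-y}=G_{-y}$, then $K_j(G')=K_j(G)$.
\item\label{K2} Let $a\in V$ with $K_j(G)\cap K_j(G_{-a})=\emptyset$. Then each of the two sets has at most $\sigma$ elements, all of them on the path from $a$ in $G$. If $e$ is the last vertex of $K_j(G_{-a})$ on this path and $G'_{-e}=G_{-e}$, then $K_j(G')\cap K_j(G'_{-a})=\emptyset$.
\item\label{K3} If $w_j(y,G)\geq 1.16$ and $G'_{-y}=G_{-y}$, then $|w_j(v,G)-w_j(v,G')|\leq 1/(100\sigma)$ for all $v\in V$.
\item\label{K4} Let $|K_{j+1}(G)|\leq\sigma$. Then every $v\in K_{j+1}(G)$ has $w_j(v,G)\geq 1.18$, and $K_{j+1}(G)$ contains every $v$ with $w_j(v,G)\in[1.22,1.78]$ or $\delta^-(v,G)>\theta_{j+1}+\sigma$.
\item\label{K5} If $\Delta(G)<\theta_j+\rho$, then $K_{j+1}(G)\subseteq K_j(G)=X_j(G)$. Otherwise $X_j(G)\neq\emptyset$.
\item\label{K6} Every vertex in $K_j(G)\cup X_j(G)$ has indegree at least $\theta_{j-2L}$ in $G$.
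\end{enumerate}
\end{lemma}

The default vertex of stage $j$ is the smallest element of $X_j(G)$. Property~\ref{K4} says that vertices close to the boundary of $X_j(G)$ are eligible in the next stage. We use the first stage in which there are no such vertices and the next stage has few candidates. Formally, call $G$ \emph{$j$-calm} if $S=K_{j+1}(G)$ satisfies
\[
|S|\leq\sigma,\qquad \Delta(G_{-S})\leq\theta_{j+1}+\sigma+1,\qquad\text{and}\qquad w_j(v,G_{-S})\notin[1.4,1.6]\ \text{ for all } v\in V.
\]
The mechanism is given as Algorithm~\ref{alg:handover}.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{graph $G\in\calG_n$}
\KwOut{a vertex of $G$}
let $j\geq 0$ be the least index such that $G$ is $j$-calm\;
let $a=\min X_j(G)$ and $Y=K_{j+1}(G_{-a})$\;
\uIf{$Y=\emptyset$}{\Return $a$}
\uElseIf{$Y\cap K_{j+1}(G)\neq\emptyset$}{\Return $\min\bigl(Y\cap K_{j+1}(G)\bigr)$}
\Else{\Return the last vertex of $Y$ on the path from $a$ in $G$}
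\caption{Handover mechanism}
\label{alg:handover}
\end{algorithm}

\begin{lemma}\label{lem:calm}
Let $j\geq 0$ and $G\in\calG_n$.
\begin{enumerate}[label=(\roman*)]
\item\label{calm:inv} If $y\in K_{j+1}(G)$ and $G'_{-y}=G_{-y}$, then $G'$ is $j$-calm if and only if $G$ is.
\item\label{calm:nec} If $G$ is $j$-calm, then $\Delta(G)\leq\theta_{j+1}+2\sigma+1$ and $w_j(v,G)\notin[1.45,1.55]$ for all $v$.
\item\label{calm:suf} If $K_{j+1}(G)=\emptyset$, or if $K_{j+1}(G)\cap K_{j+1}(G_{-a})=\emptyset$ for some $a\in X_j(G)$, then $G$ is $j$-calm.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=K_{j+1}(G)$. In part~\ref{calm:inv}, both $S$ and $G_{-S}$ are unchanged by~\ref{K1}.

If $|S|\leq\sigma$, remove the outgoing edges of $S$ one at a time. By~\ref{K1} the set $K_{j+1}$ remains equal to $S$, so by~\ref{K4} we may apply~\ref{K3} to each removal. Hence
\begin{equation}\label{eq:removeS}
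|w_j(v,G)-w_j(v,G_{-S})|\leq 0.01\quad\text{for all } v\in V.
\end{equation}
Together with $\Delta(G)\leq\Delta(G_{-S})+\sigma$, this gives part~\ref{calm:nec}.

The first case of part~\ref{calm:suf} follows from~\ref{K4}. In the second case, both sets have at most $\sigma$ elements by~\ref{K2}. By~\ref{K3} and~\ref{K4}, a vertex $v$ with $w_j(v,G)\in[1.3,1.7]$ or $\delta^-(v,G)>\theta_{j+1}+\sigma+1$ would belong to both. There is thus no such vertex, and $G$ is $j$-calm by~\eqref{eq:removeS}.
\end{proof}

With this lemma in hand we can analyze the mechanism.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that Algorithm~\ref{alg:handover} is well defined. By~\ref{K6} the set $K_{j+1}(G)$ is empty for large $j$, so there is a least $j$ for which $G$ is $j$-calm. For this $j$ we have $K_j(G)\neq\emptyset$, because either $j=0$ or $G$ is not $(j-1)$-calm. Hence $X_j(G)\neq\emptyset$ by~\ref{K5}. In the third case of the algorithm, $Y$ lies on the path from $a$ by~\ref{K2}.

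Let $y$ be the selected vertex. As $y\in X_j(G)\cup K_{j+1}(G_{-a})$, its indegree is at least $\theta_{j-2L}$ by~\ref{K6}. By Lemma~\ref{lem:calm}\ref{calm:nec},
\[
\Delta(G)-\delta^-(y,G)\leq\theta_{j+1}-\theta_{j-2L}+2\sigma+1\leq(6L+4)\rho.
\]

For impartiality, let $G'_{-y}=G_{-y}$. We claim that $w_j(y,G)\geq 1.17$. In the first case of the algorithm, $y\in X_j(G)$. In the second case the claim follows from~\ref{K4}, since $G$ is $j$-calm. In the third case, $w_j(y,G_{-a})\geq 1.18$ by~\ref{K2} and~\ref{K4}, and we apply~\ref{K3} to $a$. By the claim, \ref{K3}, and Lemma~\ref{lem:calm}\ref{calm:nec}, we have $X_j(G')=X_j(G)$ and thus $a=\min X_j(G')$. Moreover $K_{j+1}(G'_{-a})=Y$. This is trivial if $y=a$, and otherwise follows from $y\in Y$ and~\ref{K1}.

We next show that $G'$ is $j$-calm and that stage $j$ returns $y$ on $G'$. In the first case $Y=\emptyset$, so $G'$ is $j$-calm by Lemma~\ref{lem:calm}\ref{calm:suf} and $a=y$ is returned. In the second case $y\in K_{j+1}(G)$. Thus $G'$ is $j$-calm by Lemma~\ref{lem:calm}\ref{calm:inv}, and $y$ is returned because $K_{j+1}(G')=K_{j+1}(G)$. In the third case $Y\cap K_{j+1}(G')=\emptyset$ by~\ref{K2}, so $G'$ is $j$-calm by Lemma~\ref{lem:calm}\ref{calm:suf}. The path from $a$ up to $y$ is the same in both graphs and contains $Y$, so again $y$ is returned.

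It remains to show that $G'$ is not $i$-calm for any $i<j$. If $\Delta(G)\geq\theta_{i+1}+\rho$, then $\Delta(G')>\theta_{i+1}+2\sigma+1$ and Lemma~\ref{lem:calm}\ref{calm:nec} applies. Otherwise the first part of~\ref{K5} applies to $G$ and $G_{-a}$ for all indices from $i+1$ on. It gives $a\in K_j(G)$, and then by~\ref{K1} also $Y\subseteq K_j(G_{-a})=K_j(G)$. Hence $y\in K_j(G)\subseteq K_{i+1}(G)$. Since $G$ is not $i$-calm, neither is $G'$ by Lemma~\ref{lem:calm}\ref{calm:inv}. The mechanism therefore selects $y$ in $G'$.
\end{proof}

\section{Ratings of Trees}
\label{sec:ratings}

Whether $v$ belongs to $K_j(G)$ will depend only on the tree $T(v,G)$. In this section we introduce the functions that make this decision, and two tools for constructing them.

Two values $x,x'\in[0,\infty]$ \emph{agree up to level $\lambda$ with error $\eta$} if $|\min\{x,\lambda\}-\min\{x',\lambda\}|\leq\eta$, where $|\infty-\infty|=0$. Let $F$ and $H$ be functions from trees, possibly labeled, to $[0,\infty]$. We say that $H$ \emph{follows $F$ with floor $h$ and error $\eta$} if, for every tree $T$ and every non-root vertex $y$,
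\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} if $F(T_y)=\infty$, then $H(T)=H(T-y)$;
\item\label{F2} otherwise $H(T)$ and $H(T-y)$ agree up to level $\max\{F(T_y),h\}+1$ with error $\eta$.
\end{enumerate}
For $R\in[r,2r]$ and $\eta\in[0,1/40]$, a \emph{rating with range $R$ and error $\eta$} is a pair $(F,F^*)$ of functions with values in $[0,R]\cup\{\infty\}$ such that
\begin{itemize}
\item $F^*\leq F$,
\item $F$ follows $F$ with floor $0$ and error $\eta+1/40$, and
\item $F^*$ follows $F$ with floor $r$ and error $\eta$.
\end{itemize}
Both errors are thus at most $1/20$. A tree is \emph{eligible} if $F(T)=\infty$. An eligible tree is \emph{new} if $F^*(T)=\infty$ and \emph{old} otherwise. The function $F^*$ serves only to keep range and error bounded when we raise the threshold many times.

The main consequence of the definition is the following. If exactly one of $T$ and $T-y$ is eligible, then $T_y$ is ineligible by~\ref{F1}, and by~\ref{F2}
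\begin{equation}\label{eq:flip}
\min\{F(T),F(T-y)\}\geq F(T_y)+\tfrac{19}{20}.
\end{equation}
This is what allows us to deal with cycles and with chains of changes.

\begin{lemma}\label{lem:graphs}
For every rating on unlabeled trees, the sets $K(G)=\{v\in V:T(v,G)\text{ is eligible}\}$ have properties~\ref{K1} and~\ref{K2}.
\end{lemma}

\begin{proof}
For~\ref{K1} it suffices to show that $y\in K(G)$ implies $K(G_{-y})=K(G)$, because $y\in K(G')$ as well. Only vertices $v\neq y$ with $y\in T(v,G)$ need to be considered. Let $A$ and $B$ be as in~\eqref{eq:views}. If $B$ is eligible, then $F(T(v,G))=F(A)$ by~\ref{F1}. If not, then $T(y,G)\neq B$, and~\eqref{eq:flip} applied to $T(y,G)$ and $v$ gives $F(B)>F(A)$. In particular $A$ is ineligible. If $T(v,G)$ were eligible, then~\eqref{eq:flip} applied to $T(v,G)$ and $y$ would give $F(A)>F(B)$. So $v$ belongs to neither $K(G)$ nor $K(G_{-y})$.

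For~\ref{K2}, note that $T(v,G)=T(v,G_{-a})$ unless $v$ comes after $a$ on the path from $a$. All elements of the two disjoint sets are therefore such vertices. Let $\Gamma\in\{G,G_{-a}\}$ with $K(\Gamma)\neq\emptyset$, let $e$ be the last vertex of $K(\Gamma)$ on the path, and let $T=T(e,G)$. Exactly one of $T$ and $T-a$ is eligible. For each vertex $v$ after $a$ on the path, up to and including $e$, consider the two trees
\[
T_v=T(v,G_{-e})\qquad\text{and}\qquad (T-a)_v=T(v,(G_{-a})_{-e}).
\]
They are not both eligible. This is clear for $v=e$, and for $v\neq e$ it would imply $F(T)=F(T-v)=F(T-a)$. Let $v_1,\dots,v_k$, in path order, be the vertices for which one of the two trees is eligible, and let $Z_i$ be the ineligible tree at $v_i$. Since $K(\Gamma_{-e})=K(\Gamma)$, these vertices include all of $K(\Gamma)$. One of the two trees at $v_{i+1}$ has $Z_i$ as a subtree. The other has an eligible subtree in its place, which can be deleted without changing the value of $F$. Hence $F(Z_{i+1})\geq F(Z_i)+19/20$ by~\eqref{eq:flip}, and $k\leq 1+40r/19\leq\sigma$.

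Finally let $\Gamma=G_{-a}$ and $G'_{-e}=G_{-e}$. Then $K(G'_{-a})=K(G_{-a})$ by~\ref{K1}, and we must show that no $v\in K(G_{-a})$ belongs to $K(G')$. For $v=e$ this holds because $T(e,G')=T(e,G)$. Otherwise $v$ lies between $a$ and $e$, so $T(e,G_{-v})=T(e,(G_{-a})_{-v})$. This tree is eligible, since $K((G_{-a})_{-v})=K(G_{-a})$. Thus $e\in K(G_{-v})$, and $K(G'_{-v})=K(G_{-v})$ by~\ref{K1}. As $v\notin K(G)$ and the tree of $v$ does not depend on its own edge, $v\notin K(G')$.
\end{proof}

Our first tool shows that minimizing over labelings at a cost preserves the defining property of a rating, with the same error. Suppose that each vertex of a tree $T$ has a set of permitted labels with nonnegative costs. We require that some permitted label has cost zero and that only finitely many have cost below any given bound. The cost of a labeling is the sum of the costs of its labels. For a function $H$ on labeled trees and $S\in\{T,T_y,T-y\}$, let
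\[
\widehat H(S)=\min_s\,\{\cost(s)+H(S,s)\},
\]
where $s$ ranges over the permitted labelings of $S$.

\begin{lemma}\label{lem:min}
Let $F$ and $H$ take values in $[0,R]\cup\{\infty\}$, and let $H$ follow $F$ with floor $h\leq R$ and error $\eta$. Let $y$ be a non-root vertex of $T$ and $\lambda=\widehat F(T_y)$. Then $\widehat H(T)$ and $\widehat H(T-y)$
\begin{enumerate}[label=(\roman*)]
\item\label{min:approx} agree up to level $\max\{\lambda,h\}+1$ with error $\eta$, and
\item\label{min:exact} agree up to level $\lambda+1-\eta$ with error $0$, provided that $\lambda>R+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\max\{\lambda,h\}+1$. For a labeling $s$ of $T$, let $\kappa(s)$ be the cost of its restriction to $T_y$, and let $\ell(s)=\max\{F(T_y,s),h\}+1$. Then $\ell(s)+\kappa(s)\geq\Lambda$.

Let $s$ attain $\widehat H(T)$. We have $\min\{H(T-y,s),\ell(s)\}\leq H(T,s)+\eta$, and adding $\cost(s)$ yields
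\begin{equation}\label{eq:min}
\min\{\widehat H(T-y)+\kappa(s),\Lambda\}\leq\widehat H(T)+\eta.
\end{equation}
Conversely, let $s'$ extend a labeling that attains $\widehat H(T-y)$ by labels of cost zero. Then $\ell(s')\geq\Lambda$ and $\min\{H(T,s'),\ell(s')\}\leq H(T-y,s')+\eta$. Adding $\cost(s')$ yields $\min\{\widehat H(T),\Lambda\}\leq\widehat H(T-y)+\eta$. This proves part~\ref{min:approx}.

Now let $\lambda>R+\eta$, so that $\Lambda=\lambda+1$. Then $F(T_y,s')=\infty$, and~\ref{F1} gives $\widehat H(T)\leq\widehat H(T-y)$. If $F(T_y,s)=\infty$, then~\ref{F1} also gives the reverse inequality. Otherwise $\kappa(s)\geq\lambda-R>\eta$, and~\eqref{eq:min} gives $\min\{\widehat H(T-y),\Lambda-\eta\}\leq\widehat H(T)$. This proves part~\ref{min:exact}.
\end{proof}

Ratings are easy to design if every vertex is labeled with a number that stands in for its indegree, because labels do not change when a subtree is deleted. Our second tool replaces such labels by actual indegrees.

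Let $(F^{(0)},F^{(0)*})$ be a rating on trees with integer labels, and let $(F',F'^*)$ be a rating on unlabeled trees. The \emph{reduced indegree} $d^\circ(z)$ of a vertex $z$ in an unlabeled tree $T$ is the number of children $x$ of $z$ with $F'(T_x)<\infty$. It depends only on $T_z$. We define \emph{approximations} by induction on the size of $T$. A tree $S$ with integer labeling $D$ is an approximation of $T$ if
\begin{itemize}
\item $S$ arises from $T$ by deleting zero or more disjoint proper subtrees, each of which has an approximation that is eligible under $F^{(0)}$, and
\item $|D(z)-d^\circ(z)|\leq c$ for all $z\in S$, where $d^\circ$ is computed in $T$.
\end{itemize}

\begin{lemma}\label{lem:unlabel}
Let $(F^{(0)},F^{(0)*})$ be a rating on trees with integer labels, with range $R\leq 2r-2L$ and error $\eta\leq 1/40-4\gamma L$. Then there is a rating $(F',F'^*)$ on unlabeled trees, with range $R+2L$ and error $\eta+4\gamma L$, such that the following holds for every tree $T$.
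\begin{enumerate}[label=(\roman*)]
\item\label{un:type} If $T$ is ineligible, eligible, or new under $(F',F'^*)$, then $T$ has an approximation with the same property under $(F^{(0)},F^{(0)*})$.
\item\label{un:diff} If $F'^*(T)\neq F'(T)$, then $T$ has an approximation on which $F^{(0)*}$ and $F^{(0)}$ differ.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:unlabel}. It uses $L$ layers. Each layer chooses labels at a cost proportional to their distance from the number of children, and disregards subtrees that are nearly eligible. Disregarding them makes the counts too low. A vertex that could lose many children in this way therefore receives its label in a higher layer, and the number of vertices needed to reach a layer doubles from each layer to the next.

\section{Raising the Threshold}
\label{sec:raising}

We now construct a rating for each threshold $\theta_j$ and prove Lemma~\ref{lem:stages}. We begin with a single step.

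Let $(F,F^*)$ be a rating on unlabeled trees with range $R\leq 2r-2L-3$ and error $\eta\leq 1/40-4\gamma L$, and let $u\in\ZZ$. For a tree $T$ and a set $C$ of its vertices, let $T-C$ arise by deleting $T_z$ for all $z\in C$. If $C$ contains the root, we set $F(T-C)=F^*(T-C)=\infty$. For an integer labeling $D$ of $T$, define
\[
\cost_D(C)=\sum_{z\in C}g(u-D(z))+\sum_{z\in T\setminus C}g(D(z)-u),\qquad\text{where}\quad g(t)=\frac{(1+\varepsilon)^{t^+}-1}{n},
\]
and
\[
W(T,D)=\min_C\{\cost_D(C)+F(T-C)\},\qquad W^*(T,D)=\min_C\{\cost_D(C)+F^*(T-C)\}.
\]
We omit $D$ when it is fixed. The set $\{z:D(z)\geq u\}$ has cost zero. By the choice of $\rho$,
\begin{equation}\label{eq:cheap}
\cost_D(C)<M\quad\Longrightarrow\quad\{z:D(z)\geq u+\rho\}\subseteq C\subseteq\{z:D(z)\geq u-\rho\}.
\end{equation}
A large value of $W$ thus means that $T$ is eligible once vertices with labels above $u$ are removed, regardless of how those with labels near $u$ are treated.

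\begin{lemma}\label{lem:W}
The functions $W$ and $W^*$ satisfy $W^*\leq W$ and have the following properties, where $y$ is any non-root vertex of $T$.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W(T)$ and $W(T-y)$ agree up to level $W(T_y)+1$ with error $1/20$.
\item\label{W2} If $W(T_y)\geq R+1.1$, then deleting $T_y$ changes neither $\min\{W,R+2\}$ nor $\min\{W^*,R+2\}$.
\item\label{W3} Changing every label by at most $t\leq c$ changes $\min\{W,R+2\}$ and $\min\{W^*,R+2\}$ by at most $t/(100c)$.
\item\label{W4} If all labels are less than $u-\rho$, then $\min\{W(T),M\}=\min\{F(T),M\}$, and likewise for $W^*$ and $F^*$.
\item\label{W5} If $W(T)>R$, then the root has label at least $u$, or $T-C$ is eligible for some set $C$ of non-root vertices. The same holds with $W^*$ in place of $W$ and ``new'' in place of ``eligible''.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard membership in $C$ as a label. The functions $F(T-C)$ and $F^*(T-C)$ then form a rating on labeled trees with range $R$ and error $\eta$. Indeed, deleting $T_y$ has no effect if $y$ or one of its ancestors is in $C$, and otherwise it deletes the subtree $T_y-C$ from $T-C$. For fixed $D$, Lemma~\ref{lem:min} therefore applies to $W$ and $W^*$, and gives~\ref{W1} and~\ref{W2}.

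In~\ref{W3}, each term $g(\cdot)+1/n$ grows by a factor of at most $(1+\varepsilon)^t\leq 1+2\varepsilon t$. A cost of at most $R+2$ thus grows by at most $2\varepsilon t(R+3)\leq t/(100c)$, and the claim follows by symmetry. Property~\ref{W4} follows from~\eqref{eq:cheap}, and~\ref{W5} by evaluating the set $\{z:D(z)\geq u\}$.
\end{proof}

The next rating will make a tree eligible if $W^*$ is large, or if $W$ is close to $R+1.5$. The latter trees are the borderline cases mentioned in the introduction.

\begin{lemma}\label{lem:step}
There is a rating $(F',F'^*)$ on unlabeled trees, with range $R+2L+3$ and error $\eta+4\gamma L$, such that the following holds under this rating. For a tree $T$, let $x=W(T,d^\circ)$ and $x^*=W^*(T,d^\circ)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $T$ is eligible, then $x\geq R+1.19$. If $T$ is new, then $x^*>R$.
\item\label{S2} If $x\in[R+1.21,R+1.79]$, then $T$ is eligible. If $x^*\geq R+1.21$, then $T$ is new.
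\item\label{S3} If $T$ is old, then $x\leq R+1.81$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(t)=t$ for $t<R+1.1$ and $\varphi(t)=R+3$ otherwise. On trees with integer labels, define
\[
F^{(0)}=\begin{cases}\infty&\text{if } W\in[R+1.2,R+1.8]\text{ or } W^*\geq R+1.2,\\ \varphi(W)&\text{otherwise,}\end{cases}
\]
and let $F^{(0)*}=F^{(0)}$ if $W^*\geq R+1.1$ and $F^{(0)*}=W^*$ otherwise. Then $F^{(0)*}\leq F^{(0)}$, and
\[
\min\{F^{(0)},R+3\}=\varphi(W),\qquad\min\{F^{(0)*},R+3\}=\varphi(W^*).
\]

We claim that this pair is a rating with range $R+3$ and error $\eta$. Let $y$ be a non-root vertex and $\lambda=W(T_y)$. If $\lambda\geq R+1.1$, which includes the case $F^{(0)}(T_y)=\infty$, then deleting $T_y$ changes neither function, by~\ref{W2}. Otherwise $F^{(0)}(T_y)=\lambda$. Let $(Z,h,\eta')$ be either $(W,0,\eta+1/40)$ or $(W^*,r,\eta)$, and let $\ell=\max\{\lambda,h\}+1<R+3$. We must show that $\varphi(Z(T))$ and $\varphi(Z(T-y))$ agree up to level $\ell$ with error $\eta'$. If $\lambda\leq R+0.1$, then $\ell\leq R+1.1$ and this is Lemma~\ref{lem:min}\ref{min:approx}. If $\lambda>R+0.1$, then by Lemma~\ref{lem:min}\ref{min:exact} the values $Z(T)$ and $Z(T-y)$ are either equal or both at least $\ell-\eta'$. The same is then true of their images under $\varphi$, which proves the claim.

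Let $(F',F'^*)$ be given by Lemma~\ref{lem:unlabel}. We show by induction on the size of $T$ that for every approximation $(S,D)$ of $T$,
\begin{equation}\label{eq:transfer}
\begin{gathered}
W(S,D)\text{ and }x\text{ agree up to level }R+2\text{ with error }0.01,\\
\text{and so do }W^*(S,D)\text{ and }x^*.
\end{gathered}
\end{equation}
Each deleted subtree $T_y$ has an eligible approximation, on which $W\geq R+1.2$. By induction $W(T_y,d^\circ)\geq R+1.19$. By~\ref{W2} we can therefore delete these subtrees one at a time, keeping the labels $d^\circ$, without changing the values truncated at $R+2$. Passing from $d^\circ$ to $D$ then changes them by at most $0.01$, by~\ref{W3}.

Lemma~\ref{lem:unlabel}\ref{un:type} and~\eqref{eq:transfer} give~\ref{S1}, and they show that $T$ is eligible under either condition of~\ref{S2}. Now let $T$ be old. By Lemma~\ref{lem:unlabel}\ref{un:diff}, some approximation has $W^*<R+1.1$, so $x^*<R+1.11$. This completes the proof of~\ref{S2}. It also shows that an eligible approximation of $T$ has $W^*<R+1.2$ and hence $W\leq R+1.8$, which gives~\ref{S3}.
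\end{proof}

We now iterate this step. Start with the constant functions $F_0=\infty$ and $F_0^*=0$, which form a rating with range $r$ and error $0$. \emph{Step $j$} obtains $(F_{j+1},F_{j+1}^*)$ by applying Lemma~\ref{lem:step} to $(F_j,F_j^*)$ with $u=\theta_j+2\rho$. We write $R_j$, $W_j$, and $W_j^*$ for the range and the functions used in this step, and note that $u-\rho=\theta_j+\rho$ and $u+\rho=\theta_{j+1}$.

The steps are grouped into \emph{rounds} of $L$. At the end of a round the range is $2r$ and the error is $4\gamma L^2=1/40$. We then \emph{reset} the rating $(F,F^*)$ just obtained, replacing it by
\[
\bigl((F^*-r)^+,\,0\bigr).
\]
This is a rating with range $r$ and error $0$, so that the next round can begin. To see this, let $\bar F=(F^*-r)^+$. If $F(T_y)=\infty$, and in particular if $\bar F(T_y)=\infty$, then $\bar F(T)=\bar F(T-y)$. Otherwise $F^*(T)$ and $F^*(T-y)$ agree with error $1/40$ up to level $\max\{F(T_y),r\}+1\geq r+\bar F(T_y)+1$. Hence $\bar F$ follows itself with floor $0$ and error $1/40$.

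The reset makes old trees ineligible. The crucial point is that by the end of a round there are none.

\begin{lemma}\label{lem:rounds}
No reset changes the set of eligible trees. Moreover, the following holds under $F_j$ for every $j\geq 0$.
\begin{enumerate}[label=(\roman*)]
\item\label{rounds:high} If the root of $T$ has at least $\theta_j$ children with ineligible subtrees, then $T$ is eligible.
\item\label{rounds:low} If $T$ is eligible, then its root has at least $\theta_{j-2L}$ children.
\end{enumerate}
\end{lemma}

\begin{proof}
If the root of $T$ has reduced indegree at least $\theta_{j+1}$ after step $j$, then $W_j^*(T,d^\circ)\geq M$ by~\eqref{eq:cheap}. By~\ref{S2}, before any reset,
\begin{equation}\label{eq:high}
\text{every tree whose root has reduced indegree at least }\theta_{j+1}\text{ after step $j$ is new.}
\end{equation}

We claim that after $i\geq 1$ steps of a round, every old tree has at least $2^{i-1}$ vertices. This is trivial for $i=1$. Let step $j$ be the $(i+1)$st of its round, and let $T$ be old after it. By~\ref{F1} we may delete all proper subtrees that are eligible under $F_{j+1}$. We can thus assume that there are none, so that $d^\circ=d_T$, and we use this labeling throughout. By~\ref{S1} and~\ref{S3}, $R_j<W_j(T)<M$. By~\ref{W4}, some vertex $z$ then has at least $\theta_j+\rho$ children. Choose $z$ so that no other vertex of $T_z$ has this property.

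Let $y$ be a child of $z$. If $T_y$ were new before step $j$, then by~\ref{W4} and~\ref{S2} it would be new after it, contrary to our assumption. So if $T_y$ is eligible under $F_j$, it is old before step $j$. Suppose that this is the case for at most one child. Then $z$ has at least $\theta_j$ children whose subtrees are ineligible under $F_j$, and $T_z$ is new before step $j$ by~\eqref{eq:high} for step $j-1$. By~\eqref{eq:cheap}, every set of cost less than $M$ in $T_z$ is contained in $\{z\}$. Hence $W_j^*(T_z)\geq M$, and $T_z$ is new after step $j$. This is impossible, since $T$ is old and its proper subtrees are ineligible. So $T$ contains two disjoint subtrees that are old before step $j$, and the claim follows by induction.

As $2^{L-1}>n$, no tree is old at the end of a round. Resets thus preserve eligibility. Part~\ref{rounds:high} follows from~\eqref{eq:high} for $j\geq 1$ and is trivial for $j=0$.

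For part~\ref{rounds:low}, suppose that $T$ is eligible after step $j$. By~\ref{S1} and~\ref{W5}, either its root has at least $\theta_j$ children, or some tree whose root has no more children is eligible before step $j$. The same holds with ``new'' in place of ``eligible''. No tree is new at the start of a round. In the round beginning with step $j_0$, the root of every new tree therefore has at least $\theta_{j_0}$ children. At the end of this round all eligible trees are new, so the same bound holds for all eligible trees throughout the next round. This proves part~\ref{rounds:low} for $j\geq L$, and for $j<L$ it is trivial.
\end{proof}

It remains to pass from trees to graphs.

\begin{proof}[Proof of Lemma~\ref{lem:stages}]
Let $K_j(G)$ be the set of vertices $v$ with $F_j(T(v,G))=\infty$. Label every vertex by its indegree in $G$, and let $w_j(v,G)$ be the point of $[1,2]$ closest to $W_j(T(v,G))-R_j$, where $\infty$ is mapped to $2$. Then $K_0(G)=V$, and Lemma~\ref{lem:graphs} gives~\ref{K1} and~\ref{K2}. In what follows we write $W=W_j$ and $R=R_j$.

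For~\ref{K3}, we first show that
\begin{equation}\label{eq:quiet}
w_j(y,G)\geq 1.15\quad\Longrightarrow\quad|w_j(v,G)-w_j(v,G_{-y})|\leq\frac{1}{100c}\quad\text{for all }v\in V.
\end{equation}
The indegrees in $G$ and $G_{-y}$ differ by at most one. By~\ref{W3} it thus suffices to show that, with the labels of $G$, the trees $T(v,G)$ and $T(v,G_{-y})$ yield the same point of $[1,2]$. We may assume that $v\neq y$ and $y\in T(v,G)$, and take $A$ and $B$ as in~\eqref{eq:views}. If $W(B)\geq R+1.1$, we are done by~\ref{W2}. Otherwise $W(T(y,G))>W(B)+1/20$, so we are in the last case of~\eqref{eq:views}. Property~\ref{W1} for $T(y,G)$ and $v$ then forces $W(A)+1\leq W(B)+1/20$, and in particular $W(A)<R+0.15$. Property~\ref{W1} for $T(v,G)$ and $y$ now gives $W(T(v,G))\leq W(A)+1/20$. Both trees thus yield the point $1$, which proves~\eqref{eq:quiet}.

If $w_j(y,G)\geq 1.16$ and $G'_{-y}=G_{-y}$, then $T(y,G')=T(y,G)$, and $w_j(y,G')\geq 1.15$ by~\ref{W3}. Applying~\eqref{eq:quiet} to both graphs gives~\ref{K3}, since $c\geq 2\sigma$.

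For~\ref{K4}, let $T=T(v,G)$ and $z\in T$, and let $d^\circ$ be the reduced indegree under $F_{j+1}$. At most one in-neighbor of $z$ in $G$ lies on a cycle through $v$. Every other in-neighbor $x$ is a child of $z$ in $T$ with $T_x=T(x,G)$, and is counted by $d^\circ(z)$ unless $x\in K_{j+1}(G)$. Hence
\[
0\leq\delta^-(z,G)-d^\circ(z)\leq\sigma+1\leq c.
\]
The statements about $w_j$ now follow from~\ref{S1}, \ref{S2}, and~\ref{W3}, and the statement about indegrees from Lemma~\ref{lem:rounds}\ref{rounds:high}.

For~\ref{K5}, call a vertex \emph{high} if its indegree in $G$ is at least $\theta_j+\rho$. If no vertex is high, then $X_j(G)=K_j(G)$ by~\ref{W4}, and $K_{j+1}(G)\subseteq K_j(G)$ by~\ref{S1} and~\ref{W4}. Otherwise choose a high vertex $z$. If some high vertex lies on no cycle, choose $z$ among those so that $T(z,G)$ is smallest. Then all but at most one of the in-neighbors $x$ of $z$ lie on no cycle, and their trees $T(x,G)$ are subtrees of $T(z,G)$ without high vertices. If one of these trees is eligible under $F_j$, then its root belongs to $X_j(G)$ by~\ref{W4}. If not, consider a set $C$ of cost less than $M$ in $T(z,G)$. By~\eqref{eq:cheap} it avoids these subtrees, of which there are at least $\theta_j$. So $z\in C$, or $T(z,G)-C$ is eligible by Lemma~\ref{lem:rounds}\ref{rounds:high}. Hence $W(T(z,G))\geq M$ and $z\in X_j(G)$.

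Finally, \ref{K6} follows from Lemma~\ref{lem:rounds}\ref{rounds:low}, combined with~\ref{W5} in the case of $X_j(G)$.
\end{proof}

The two bounds in Lemma~\ref{lem:rounds} cannot be brought within a constant of each other by any rating. Suppose that the root of every eligible tree has at least $t\geq 1$ children, so that the star with $t-1$ leaves is ineligible. By~\eqref{eq:flip}, attaching a copy of an ineligible tree to its own root yields an ineligible tree. Doing so $k=\lfloor\log_2(n/t)\rfloor$ times gives an ineligible tree whose root has $t-1+k$ children with ineligible subtrees. A constant guarantee, if there is one, will thus need a different approach.

\appendix

\section{Proof of Lemma~\ref{lem:unlabel}}
\label{app:unlabel}

The \emph{rank} of a tree is its Horton--Strahler number. A single vertex has rank $1$. If the largest rank among the subtrees at the children of the root is $k$, then the tree has rank $k+1$ if at least two of them have rank $k$, and rank $k$ otherwise. Passing to a subtree or deleting one does not increase the rank. A tree of rank $k$ has at least $2^{k-1}$ vertices, so all trees have rank less than $L$.

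For $k=1,\dots,L$ we define a rating $(F^{(k)},F^{(k)*})$, with range $R+2k$ and error $\eta+4\gamma k$, on trees in which some vertices have integer labels and the others are unlabeled. The rating $(F',F'^*)$ is the restriction of the last one to unlabeled trees.

\paragraph{Definition of layer $k$.}
Let $Q=R+2(k-1)$ be the range of the preceding rating. In a tree $T$, a labeled vertex keeps its label at cost zero. The options of an unlabeled vertex $z$ are as follows.
\begin{itemize}
\item If $k=1$, it must take a label $x\in\ZZ$, at cost $\gamma|x-d_T(z)|$.
\item If $k\geq 2$, let $b(z)$ be the maximum of $1$ and the number of children of $z$ whose subtrees have rank at least $k-1$. The vertex may take a label $x\in\ZZ$ at cost $\gamma|x-d_T(z)|+\gamma(q-b(z))^+$, or stay unlabeled at cost $\gamma(b(z)-q)^+$.
\end{itemize}
Each vertex $z$ has an option of cost zero, and its costs depend only on $T_z$. Let
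\[
\Phi(T)=\min_s\{\cost(s)+F^{(k-1)}(T,s)\},\qquad\Phi^*(T)=\min_s\{\cost(s)+F^{(k-1)*}(T,s)\},
\]
where $s$ ranges over all choices of options. The \emph{pruned tree} $P(T)$ is defined recursively. For each child $x$ of the root, replace $T_x$ by $P(T_x)$, and then delete this subtree if $\Phi(P(T_x))\geq Q+1$. Finally let
\[
F^{(k)}(T)=\begin{cases}\Phi(P(T))&\text{if }\Phi(P(T))<Q+2,\\ \infty&\text{otherwise,}\end{cases}
\]
and define $F^{(k)*}(T)$ in the same way from $\Phi^*(P(T))$. Clearly $F^{(k)*}\leq F^{(k)}$, and finite values are at most $Q+2$. We write $\Phi_k$ and $P_k$ when the layer needs to be specified.

\paragraph{Each layer yields a rating.}
Deleting a proper subtree changes the cost of any choice of options for the remaining vertices by at most $2\gamma$. Indeed, the number of children changes at one vertex, and by one. The value $b(z)$ can change only at ancestors of the deleted subtree, and by at most one. The first ancestor at which it changes keeps a child whose subtree has rank at least $k-1$. Its own subtree and those of all further ancestors thus keep rank at least $k-1$, and $b$ changes nowhere else.

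Let $(\Psi,h,\eta')$ be either $\Phi$ with the floor and error of $F^{(k-1)}$, or $\Phi^*$ with the floor and error of $F^{(k-1)*}$. By Lemma~\ref{lem:min}, if one of two trees arises from the other by deleting a proper subtree $Y$, then
\begin{enumerate}[label=(\alph*)]
\item\label{la} their values of $\Psi$ agree up to level $\max\{\Phi(Y),h\}+1$ with error $\eta'+2\gamma$, and
\item\label{lb} if $\Phi(Y)\geq Q+1/2$, their values of $\Phi$ agree up to level $Q+1$ with error $2\gamma$.
\end{enumerate}

Let $y$ be a non-root vertex of $T$ and $\lambda=\Phi(P(T_y))$. If $\lambda\geq Q+1$, then $P(T)=P(T-y)$, and neither $F^{(k)}$ nor $F^{(k)*}$ changes. This covers~\ref{F1}. So let $\lambda<Q+1$, in which case $F^{(k)}(T_y)=\lambda$. We claim that for every proper ancestor $v$ of $y$, the trees $P(T_v)$ and $P((T-y)_v)$ are equal, or one arises from the other by deleting a proper subtree $Y$ with
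\begin{equation}\label{eq:invariant}
\Phi(Y)\geq\min\{\lambda,Q+1-2\gamma\}.
\end{equation}
At the parent of $y$ this holds with $Y=P(T_y)$. Suppose it holds at $v$, and consider the parent of $v$. If the two trees at $v$ are both kept or both deleted, the claim carries over. Otherwise one of them has $\Phi\geq Q+1$, and the pruned trees at the parent differ exactly by the other one, which we call $Y'$. If $\Phi(Y)<Q+1/2$, then~\ref{la} gives
\[
\Phi(Y')\geq\min\{Q+1,\Phi(Y)+1\}-\tfrac{1}{20}-2\gamma\geq\Phi(Y).
\]
If $\Phi(Y)\geq Q+1/2$, then~\ref{lb} gives $\Phi(Y')\geq Q+1-2\gamma$. In both cases $Y'$ satisfies~\eqref{eq:invariant}, which proves the claim.

The right-hand side of~\eqref{eq:invariant} is at least $\lambda-2\gamma$. By the claim for the root and by~\ref{la}, the values $\Psi(P(T))$ and $\Psi(P(T-y))$ agree up to level $\max\{\lambda,h\}+1$ with error $\eta'+4\gamma$. This level is at most $Q+2$, so replacing values of at least $Q+2$ by $\infty$ does not affect the agreement. This proves~\ref{F2} for both functions.

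\paragraph{Trees of small rank.}
Let $k\geq 2$, and let $T$ have rank less than $k$. Then $b(z)=1$ for all $z$, so assigning any new label in layer $k$ costs at least $\gamma(q-1)=M$, while assigning none costs zero. Hence
\begin{equation}\label{eq:small1}
\min\{\Phi_k(T),M\}=\min\{F^{(k-1)}(T),M\}.
\end{equation}
By induction on the size of $T$ and~\ref{F1}, the tree $P_k(T)$ arises by deleting the maximal proper subtrees that are eligible under $F^{(k-1)}$, and has the same value of $F^{(k-1)}$ as $T$. Therefore
\begin{equation}\label{eq:small2}
\begin{gathered}
F^{(k)}(T)=F^{(k-1)}(T),\text{ and when $T$ is the subtree at a child of any vertex,}\\
\text{layer $k$ deletes this child if and only if }F^{(k)}(T)=\infty.
\end{gathered}
\end{equation}

\paragraph{Descents.}
A \emph{descent} from an unlabeled tree $T$ is a sequence $S_L=T,S_{L-1},\dots,S_0$ in which $S_{k-1}$ arises from $P_k(S_k)$ by a choice of options in layer $k$ of cost less than $M$. All vertices of $S_0$ are labeled. We evaluate $S_k$ with the rating $(F^{(k)},F^{(k)*})$.

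Each property in the lemma can be passed from $S_k$ to $S_{k-1}$. If $S_k$ is ineligible, choose options that attain $\Phi(P_k(S_k))<Q+2$. If $S_k$ is eligible, choose options of cost zero. Then $F^{(k-1)}(S_{k-1})\geq\Phi(P_k(S_k))>Q$, so $S_{k-1}$ is eligible, and in the same way it is new if $S_k$ is. If $F^{(k)*}(S_k)\neq F^{(k)}(S_k)$, then $\Phi^*<\min\{\Phi,Q+2\}$ on $P_k(S_k)$, and options that attain $\Phi^*$ give $F^{(k-1)*}(S_{k-1})<F^{(k-1)}(S_{k-1})$. In all cases the cost is less than $Q+2\leq M$. It thus suffices to show that the last tree $S_0$ of every descent is an approximation of $T$. We use induction on the size of $T$.

We begin with the labels. Since $T$ has rank less than $L$, every vertex $z$ of $P_L(T)$ has exactly $d^\circ(z)$ children by~\eqref{eq:small2}. Let $1\leq k<L$, and let $z$ be a vertex of $S_0$ that is unlabeled in $S_k$. It stayed unlabeled in layer $k+1$ at cost less than $M$, so fewer than $q+M/\gamma<2q$ of its children have subtrees of rank at least $k$ in $S_k$. Let $X$ be the subtree of $S_k$ at any other child. Then $X$ has rank less than $k$, so $k\geq 2$, and $X$ received no new label in layer $k+1$. It was not deleted in that layer, so $F^{(k)}(X)<\infty$ by~\eqref{eq:small1} for layer $k+1$. By~\eqref{eq:small2} it is not deleted in layer $k$ either. Thus $z$ loses fewer than $2q$ children in each layer, from layer $L-1$ down to the one in which it is labeled. Its label differs from its number of children at that time by less than $M/\gamma<q$. The label is therefore within $2qL+q=c$ of $d^\circ(z)$.

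Finally, $S_0$ arises from $T$ by deleting disjoint proper subtrees $T_x$, where the parent of $x$ belongs to $S_0$ and $x$ is deleted in some layer $k$. Costs are nonnegative, and costs and pruning at a vertex depend only on its subtree. The trees $(S_L)_x,\dots,(S_k)_x$ therefore form the beginning of a descent from $T_x$. As $x$ is deleted in layer $k$, the value $\Phi_k(P_k((S_k)_x))$ exceeds the range of $F^{(k-1)}$. Continuing with options of cost zero thus completes a descent from $T_x$ that ends in an eligible tree. By induction this tree is an approximation of $T_x$. Hence $S_0$ is an approximation of $T$. \qed

\end{document}
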